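\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.75truecm]{geometry}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}
\def\R{\mathbb{R}}
\def\B{\mathcal{B}}
\def\Q{\mathcal{Q}}
\def\la{\langle}
\def\ra{\rangle}
\def\step#1#2{\par\medskip\noindent{\underline{\it Step~#1.}}\emph{ #2}\par\noindent}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\title[Capacity and multipole polarizabilities]{Capacity and the multipole polarizabilities of a conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, among all compact subsets of $\R^d$, $d\ge3$, with given Newtonian capacity, the ball has the least mean polarizability of every multipole order, and we determine the cases of equality. This is a counterpart in space of the higher order Suita inequalities of B\l ocki and Zwonek. The same bounds hold for the scattering lengths of non-negative, non-radial potentials. As consequences we obtain the sharp lower bound for every power of the Laplacian applied to the Robin function of a domain, and an isoperimetric inequality for the interaction determinant of a conductor and a surrounding sphere.
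\end{abstract}

\maketitle

\section{Introduction}

We study the range of the ratio
\[
F_\ell(K)=\frac{R_\ell(K)}{R_0(K)},\qquad \ell=1,2,\dots,
\]
as $K$ varies among the compact subsets of $\R^d$, $d\ge3$, of positive capacity. The radius $R_\ell(K)$ measures the response of the grounded conductor $K$ to an external potential which is a harmonic polynomial of degree $\ell$. To define it, for $f$ smooth near $K$ we set
\be\label{defE}
E_K(f)=\inf\Big\{\int_{\R^d}|\nabla\psi|^2\,dx\ :\ \psi\in C_c^\infty(\R^d),\ \psi=f\text{ near }K\Big\}.
\ee
Let $Y_{\ell,1},\dots,Y_{\ell,n_\ell}$ be a basis of the real homogeneous harmonic polynomials of degree $\ell$, orthonormal in $L^2(S^{d-1})$, and put $N_\ell=2\ell+d-2$. The \emph{mean polarizability of order $\ell$} and the radius $R_\ell(K)$ are given by
\be\label{defR}
P_\ell(K)=\frac1{n_\ell}\sum_{i=1}^{n_\ell}E_K(Y_{\ell,i})=N_\ell\,R_\ell(K)^{N_\ell}.
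\ee
They do not depend on the basis. We write $B_R$ for the open ball of radius $R$ centred at the origin, and $\sigma=|S^{d-1}|$. The normalisation in~\eqref{defR} gives $R_\ell(\overline{B_R})=R$ for all $\ell$, and
\[
\capa K=E_K(1)=(d-2)\,\sigma\,R_0(K)^{d-2}.
\]
Thus $F_\ell$ is invariant under dilations and equals $1$ on centred balls. For $\ell\ge1$ the radius $R_\ell$ depends on the position of the origin, which is arbitrary throughout. We refer to~\cite{AK} for polarization tensors of higher order and their applications.

The supremum of $F_\ell$ is infinite. Indeed, if $K$ consists of two unit balls at a large distance $s$, then $R_0(K)$ stays bounded, while $P_\ell(K)\ge c\,s^{2\ell}$ wherever the origin is placed. The question is whether the infimum is attained by the ball, that is, whether
\be\label{main}
R_\ell(K)\ge R_0(K)\qquad\text{for every compact }K\subset\R^d\text{ and every }\ell\ge1.
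\ee

The case $\ell=1$ is classical. The polarization tensor $\alpha$ of the uncharged conductor satisfies $\tr\alpha=\min_{z\in\R^d}\sum_jE_K(x_j-z_j)$, so~\eqref{main} becomes $\tr\alpha\ge d\sigma R_0^d$. For $d=3$ this comparison goes back to Schiffer and Szeg\H o~\cite{SS}; see also~\cite{PS,Pa}. Schiffer~\cite{Sc} proved the weaker bound $\tr\alpha\ge9|K|$, in which capacity is replaced by volume. A bound by the volume gives no information on plates or on finely divided sets, which may have zero volume and a large capacity.

In the plane the problem is understood for all orders. After an inversion, the case $\ell=1$ corresponds to Suita's conjecture~\cite{Su} on the Bergman kernel and the logarithmic capacity, which was proved by B\l ocki~\cite{Bl}; the equality case is due to Guan and Zhou~\cite{GZ}. B\l ocki and Zwonek~\cite{BZ} obtained the sharp inequalities of every higher order. These proofs rest on $L^2$ estimates for the $\bar\partial$ operator. For $d\ge3$ we know of no published sharp lower bound for $P_\ell$ in terms of the capacity.

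Our purpose is to prove~\eqref{main} for all orders $\ell$, with no assumption on the regularity or the topology of $K$ (Theorem~\ref{tmain}). The proof is a pointwise identity. It writes the energy density of the vector of induced fields as a divergence plus non-negative terms, with weights that depend on the capacitary potential. The idea of choosing such weights through an ordinary differential equation is taken from~\cite{Bl}. The role of $\bar\partial$ is played by the conformal weight operator of the representation of $SO(d)$ on spherical harmonics, a standard tool in the study of Weitzenb\"ock formulas and refined Kato inequalities~\cite{CGH}.

In Section~\ref{spot} we treat non-negative potentials. In Section~\ref{srobin} we deduce that the Robin function $\tau$ of every bounded domain satisfies
\[
\Delta^\ell\tau\ge4^\ell\Big(\frac d2\Big)_\ell(d-2)_\ell\ \tau^{1+\frac{2\ell}{d-2}},\qquad\ell=1,2,\dots,
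\]
with the best constants, where $(s)_\ell=s(s+1)\cdots(s+\ell-1)$. In Section~\ref{ssphere} the inequalities of all orders are combined into a spectral comparison.

\section{Preliminaries}

We first recall some facts from potential theory; see~\cite{La} and, for spherical harmonics,~\cite{ABR}. Minimising sequences for~\eqref{defE} converge in the homogeneous Sobolev space $\dot H^1(\R^d)$ to a function $\varphi_f$. It depends linearly on $f$, is harmonic outside $K$, and is $O(|x|^{2-d})$ at infinity. The distribution $-\Delta\varphi_f$ is supported in $K$, and the Euler--Lagrange equation gives
\be\label{EL}
E_K(f)=\la-\Delta\varphi_f,f\ra.
\ee
Let $U$ be the unbounded component of $\R^d\setminus K$. If $\capa K>0$, the capacitary potential $u=\varphi_1$ satisfies $0<u<1$ in $U$. We define $t:U\to(0,\infty)$ by
\[
u=e^{-(d-2)t}.
\]
Writing $r=|x|$ and $R=R_0(K)$, we have
\be\label{tprop}
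\Delta t=(d-2)|\nabla t|^2,\qquad t=\log\frac rR+O(r^{-1}),\qquad\nabla t=\frac x{r^2}+O(r^{-2}).
\ee

Until the end of Section~\ref{spot} the order $\ell\ge1$ is fixed, and we use the notation
\[
n=n_\ell,\qquad\nu=\ell+d-2,\qquad N=N_\ell=\ell+\nu,\qquad Y=(Y_{\ell,1},\dots,Y_{\ell,n}):\R^d\to\R^n.
\]
Recall that $|Y(x)|^2=n\sigma^{-1}r^{2\ell}$. Let $\varphi=(\varphi_{Y_{\ell,1}},\dots,\varphi_{Y_{\ell,n}})$, and put
\[
\xi=Y-\varphi,\qquad\mu=n\,R_\ell(K)^N.
\]

\begin{lemm}\label{lenergy}
If $K\subset B_r$, then $\int_{\partial B_r}Y\cdot\varphi=\mu r$. Moreover, as $r\to\infty$,
\be\label{energy}
\int_{B_r}|\nabla\xi|^2\,dx=\ell n\,r^N-2\ell\mu+N\mu+o(1).
\ee
\end{lemm}

\begin{proof}
Expand $\varphi$ in spherical harmonics outside a ball containing $K$. Only the terms of degree $\ell$, which are homogeneous of degree $-\nu$, contribute to $\int_{\partial B_r}Y\cdot\varphi$. Hence this integral equals $\mu'r$ for a constant $\mu'$, and
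\[
\int_{\partial B_r}\varphi\cdot\partial_rY=\ell\mu',\qquad\int_{\partial B_r}Y\cdot\partial_r\varphi=-\nu\mu'.
\]
By~\eqref{defR}, \eqref{EL} and Green's formula,
\[
N\mu=\int_{\R^d}|\nabla\varphi|^2\,dx=\int_{\partial B_r}\big(\varphi\cdot\partial_rY-Y\cdot\partial_r\varphi\big)=N\mu'.
\]
Finally $\int_{B_r}|\nabla Y|^2=\ell nr^N$ and $\int_{B_r}\nabla Y\cdot\nabla\varphi=\ell\mu$, which gives~\eqref{energy}.
\end{proof}

Rotations preserve the span of the $Y_{\ell,i}$ and its inner product. Therefore there are skew-symmetric $n\times n$ matrices $L_{jk}=-L_{kj}$ such that
\[
(x_j\partial_k-x_k\partial_j)Y=L_{jk}Y,\qquad1\le j,k\le d.
\]
We write the elements of $\R^d\otimes\R^n$ as $A=(A_1,\dots,A_d)$ with $A_j\in\R^n$, and use the inner product $\la A,A'\ra=\sum_jA_j\cdot A_j'$. Define the symmetric operators $\B$ and $\Pi$ by
\[
(\B A)_j=\sum_kL_{jk}A_k,\qquad\Pi=\frac{\ell-\B}N.
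\]
The next lemma is a special case of the known description of the conformal weights~\cite{CGH}. We include an elementary proof.

\begin{lemm}\label{lweight}
The following hold.
\begin{itemize}
\item[(a)] $0\le\Pi\le1$; equivalently, $-\nu\le\B\le\ell$.
\item[(b)] If $v=p\otimes z$ with $p\in\R^d$ and $z\in\R^n$, then $\la v,\Pi v\ra=\frac\ell N|v|^2$.
\item[(c)] $\B\nabla Y=-\nu\nabla Y$; equivalently, $\Pi\nabla Y=\nabla Y$.
\end{itemize}
\end{lemm}

\begin{proof}
Part (b) holds because $z\cdot L_{jk}z=0$. Part (c) follows from
\[
\sum_kL_{jk}\partial_kY=\sum_k\partial_k(x_j\partial_kY-x_k\partial_jY)=\big(1-d-(\ell-1)\big)\partial_jY.
\]

To prove (a), identify $A_j$ with the harmonic polynomial $y\mapsto A_j\cdot Y(y)$. Then $L_{jk}$ acts as $y_k\partial_j-y_j\partial_k$. We use the Fischer product $(P,Q)=P(\partial)Q(0)$, for which $\partial_k$ is the adjoint of multiplication by $y_k$. On harmonic polynomials of degree $\ell$ it is a constant multiple of the product of $L^2(S^{d-1})$, so it suffices to prove (a) for this product. Put $D=\sum_j\partial_jA_j$, a harmonic polynomial of degree $\ell-1$. Then
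\[
(A,\B A)=\sum_{j,k}(\partial_kA_j,\partial_jA_k)-\|D\|^2\le\sum_{j,k}\|\partial_kA_j\|^2=\ell\|A\|^2,
\]
which is the upper bound.

For the lower bound let $S=\sum_jy_jA_j$. Since $\|S\|^2=\|A\|^2+\sum_{j,k}(\partial_kA_j,\partial_jA_k)$, we have
\be\label{low1}
(A,\B A)=\|S\|^2-\|A\|^2-\|D\|^2.
\ee
From $\Delta S=2D$ and $\Delta(|y|^2D)=2ND$ we get $(S,|y|^2D)=2\|D\|^2$ and $\||y|^2D\|^2=2N\|D\|^2$. The Cauchy--Schwarz inequality then gives
\be\label{low2}
\|S\|^2\ge\frac2N\|D\|^2.
\ee
The polynomials $Z_j=y_jD-(N-2)^{-1}|y|^2\partial_jD$ are harmonic, and
\[
\sum_j\partial_jZ_j=\Big(d+\ell-1-\frac{2(\ell-1)}{N-2}\Big)D=\frac{(\nu-1)N}{N-2}\,D.
\]
Harmonic polynomials are orthogonal to multiples of $|y|^2$. Hence $(A,Z)=\|D\|^2$ and $\|Z\|^2=\frac{(\nu-1)N}{N-2}\|D\|^2$, so that
\be\label{low3}
\Big(1-\frac2N\Big)\|D\|^2\le(\nu-1)\|A\|^2.
\ee
Together, \eqref{low1}, \eqref{low2} and~\eqref{low3} give $(A,\B A)\ge-\nu\|A\|^2$.
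\end{proof}

Finally we introduce three functions of $t>0$:
\be\label{abc}
b(t)=1-e^{-Nt},\qquad c(t)=2\int_0^te^{-2\nu(t-s)}b(s)^2\,ds,\qquad a=bb'+\frac\ell2\,c'.
\ee
We have
\be\label{ode}
b''=-Nb',\qquad c'=2b^2-2\nu c,\qquad c'(t)=2\int_0^te^{-2\nu(t-s)}(b^2)'(s)\,ds.
\ee
In particular $a$, $b$, $c$ and $c'$ are positive. Using $c''=4bb'-2\nu c'$ we find
\be\label{aode}
b'^2-a'-(d-2)a=(N-2\ell-d+2)\,bb'+\frac\ell2(2\nu-d+2)\,c'=\frac{\ell N}2\,c'.
\ee
Explicitly, for a suitable constant $\kappa$,
\[
c(t)=\frac1\nu-\frac4{d-2}e^{-Nt}-\frac1\ell e^{-2Nt}+\kappa e^{-2\nu t}.
\]
Since $2\nu>N$, as $t\to\infty$ we obtain
\be\label{asym}
c=\frac1\nu-\frac4{d-2}e^{-Nt}+o(e^{-Nt}),\qquad a=\frac{N^2}{d-2}e^{-Nt}+o(e^{-Nt}).
\ee

\section{General conductors}\label{sgen}

\begin{theo}\label{tmain}
Let $d\ge3$ and $\ell\ge1$, and let $K\subset\R^d$ be compact with positive capacity. Then
\[
R_\ell(K)\ge R_0(K).
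\]
Equality holds if and only if the unbounded component of $\R^d\setminus K$ is $\{|x|>R_0(K)\}$ less a relatively closed set of capacity zero.
\end{theo}

When $K=\overline{B_R}$ we have $\xi=b(t)Y$ outside $K$. This suggests the substitution $\xi=b(t)\eta$ for every $K$. Given $C^2$ functions $t>0$ and $\eta$, the latter with values in $\R^n$, we put
\[
G=\nabla\eta,\qquad v=\nabla t\otimes\eta,
\]
and define the vector field $X=X[\eta]$ and the function $\Q=\Q[\eta]$ by
\begin{align}
X_j&=a(t)|\eta|^2\partial_jt-c(t)\,\eta\cdot(\B G)_j,\label{defX}\\
\Q&=\frac{c'(t)}2\Big(|G-N\Pi v|^2+N^2\la v,\Pi(1-\Pi)v\ra\Big)+Nc(t)\la G,(1-\Pi)G\ra.\label{defQ}
\end{align}
By Lemma~\ref{lweight}(a), each term of $\Q$ is non-negative.

\begin{prop}\label{pident}
For all such $t$ and $\eta$,
\be\label{ident}
\big|\nabla\big(b(t)\eta\big)\big|^2=\dive X+\Q-a(t)|\eta|^2\big(\Delta t-(d-2)|\nabla t|^2\big).
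\ee
\end{prop}

\begin{proof}
Since $L_{jk}=-L_{kj}$, we have $\sum_{j,k}L_{jk}\partial_j\partial_k\eta=0$. Therefore
\[
\begin{split}
\dive X-a|\eta|^2\big(\Delta t-(d-2)|\nabla t|^2\big)={}&\big(a'+(d-2)a\big)|v|^2+2a\la v,G\ra\\
&-c'\la v,\B G\ra-c\la G,\B G\ra.
\end{split}
\]
We subtract this from $|\nabla(b\eta)|^2=|bG+b'v|^2$. By~\eqref{abc} and~\eqref{aode} the difference is
\be\label{diff}
\la G,(b^2+c\B)G\ra-c'\la v,(\ell-\B)G\ra+\frac{\ell N}2c'|v|^2.
\ee
Now $\ell-\B=N\Pi$, and~\eqref{ode} gives $b^2+c\B=\frac12c'+Nc(1-\Pi)$. By Lemma~\ref{lweight}(b) we also have $\ell|v|^2=N\la v,\Pi v\ra$. Hence~\eqref{diff} equals
\[
\frac{c'}2\Big(|G|^2-2N\la\Pi v,G\ra+N^2\la v,\Pi v\ra\Big)+Nc\la G,(1-\Pi)G\ra,
\]
and completing the square gives $\Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tmain}]
Fix $\rho$ with $K\subset B_\rho$. Let $R=R_0(K)$ and $\eta=\xi/b(t)$ in $U$. We argue in five steps.

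\step{I}{The flux of $X$ at infinity.}
We claim that, as $r\to\infty$,
\be\label{flux}
\int_{\partial B_r}X\cdot\frac xr=\ell n\,r^N-2\ell\mu+Nn\,R^N+o(1).
\ee
By~\eqref{tprop} we have $1/b(t)=1+(R/r)^N+O(r^{-N-1})$. Hence $\zeta=\eta-Y$ satisfies
\be\label{zeta}
\zeta=-\varphi+(R/r)^NY+O(r^{\ell-N-1}),\qquad\zeta=O(r^{2-d}),\qquad\nabla\zeta=O(r^{1-d}).
\ee
Since $\int_{\partial B_r}|Y|^2=nr^{N+1}$, Lemma~\ref{lenergy} gives
\[
\frac1r\int_{\partial B_r}Y\cdot\zeta=nR^N-\mu+o(1).
\]
Consider the tangential operator
\[
T=\sum_{j,k}x_jL_{jk}\partial_k=\frac12\sum_{j,k}L_{jk}(x_j\partial_k-x_k\partial_j).
\]
It is symmetric on $L^2(\partial B_r;\R^n)$, and $TY=-\ell\nu Y$ by Lemma~\ref{lweight}(c). Moreover $r^{-1}\int_{\partial B_r}\zeta\cdot T\zeta=O(r^{2-d})$. It follows that
\be\label{flux1}
-\frac1{\nu r}\int_{\partial B_r}\eta\cdot T\eta=\ell n\,r^N+2\ell(nR^N-\mu)+o(1).
\ee
By~\eqref{defX},
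\[
X\cdot\frac xr=-\frac1{\nu r}\,\eta\cdot T\eta-\frac{c-1/\nu}r\,\eta\cdot T\eta+a|\eta|^2\partial_rt.
\]
In the last two terms we use~\eqref{tprop}, \eqref{asym} and the pointwise relations
\[
|\eta|^2=|Y|^2+o(r^{2\ell}),\qquad\eta\cdot T\eta=-\ell\nu|Y|^2+o(r^{2\ell}).
\]
The integral of these two terms over $\partial B_r$ then tends to
\[
\frac{N^2-4\ell\nu}{d-2}\,nR^N=(d-2)\,nR^N.
\]
Adding this to~\eqref{flux1} proves~\eqref{flux}.

\step{II}{The inequality.}
Choose $\psi_m\in C_c^\infty(\R^d;\R^n)$ with $\psi_m=Y$ near $K$ and $\psi_m\to\varphi$ in $\dot H^1$. Choose also $\chi\in C_c^\infty(B_{2\rho})$ with $\chi=1$ on $B_\rho$. The functions
\[
\xi_m=Y-\chi\psi_m-(1-\chi)\varphi
\]
are smooth, vanish near $K$, coincide with $\xi$ outside $B_{2\rho}$, and converge to $\xi$ in $H^1_{\rm loc}(\R^d)$. Apply Proposition~\ref{pident} in $U$ to $\eta_m=\xi_m/b(t)$. The last term of~\eqref{ident} vanishes by~\eqref{tprop}, and $X[\eta_m]$ vanishes near $\partial U$. Since $\Q[\eta_m]\ge0$, the divergence theorem gives, for $r>2\rho$,
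\[
\int_{B_r}|\nabla\xi_m|^2\,dx\ge\int_{\partial B_r}X[\eta]\cdot\frac xr+\int_{B_r\setminus B_{2\rho}}\Q[\eta]\,dx.
\]
Let $m\to\infty$ and then $r\to\infty$. By~\eqref{energy} and~\eqref{flux},
\be\label{deficit}
Nn\big(R_\ell(K)^N-R_0(K)^N\big)\ge\int_{\{|x|>2\rho\}}\Q[\eta]\,dx\ge0.
\ee

\step{III}{If equality holds, then $\eta=Y$ near infinity.}
Suppose that $R_\ell(K)=R_0(K)$. By~\eqref{deficit}, $\Q[\eta]=0$ for $|x|>2\rho$. Since $c$ and $c'$ are positive, in this region
\be\label{equal}
\Pi G=G,\qquad G=N\Pi v.
\ee
The first relation means that $-\nu\,\partial_j\eta=\sum_kL_{jk}\partial_k\eta$. Taking the divergence, we see that $\eta$ is harmonic. Thus $\zeta=\eta-Y$ is harmonic, tends to zero at infinity, and satisfies $\Pi\nabla\zeta=\nabla\zeta$ by Lemma~\ref{lweight}(c).

Put $w=(x/r)\otimes\partial_r\zeta$. Parts (a) and (b) of the same lemma give
\[
|\partial_r\zeta|^2=\la w,\Pi\nabla\zeta\ra\le\la w,\Pi w\ra^{1/2}|\nabla\zeta|=(\ell/N)^{1/2}\,|\partial_r\zeta|\,|\nabla\zeta|,
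\]
and so $|\partial_r\zeta|^2\le(\ell/N)|\nabla\zeta|^2$. On the other hand, for a decaying harmonic term of spherical degree $k$, the integrals over $\partial B_r$ of the squared radial and tangential derivatives are in the ratio $(k+d-2):k$. By orthogonality,
\[
\int_{\partial B_r}|\partial_r\zeta|^2\ge\frac12\int_{\partial B_r}|\nabla\zeta|^2.
\]
Since $\ell/N<1/2$, we conclude that $\nabla\zeta=0$, and hence $\zeta=0$.

\step{IV}{If equality holds, then $U$ is the exterior of a ball.}
The second relation in~\eqref{equal} reads
\[
\partial_j\eta=\ell\,\partial_jt\,\eta-\sum_k\partial_kt\,L_{jk}\eta.
\]
Taking the scalar product with $\eta$ gives
\be\label{modulus}
\nabla|\eta|^2=2\ell\,|\eta|^2\,\nabla t.
\ee
As $\eta=Y$ near infinity, \eqref{modulus} and~\eqref{tprop} yield $t=\log(r/R)$ there. By analytic continuation $u=(R/r)^{d-2}$ in $U$, and $u<1$ forces $U\subset\{|x|>R\}$.

At a point of $\partial U$ with $|x|>R$ the potential $u$ does not tend to $1$, so such a point is irregular. By Kellogg's theorem these points form a set $Z$ of capacity zero. The set $Z$ is relatively closed in $\{|x|>R\}$ and does not disconnect it. Therefore $U=\{|x|>R\}\setminus Z$.

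\step{V}{The converse.}
If $f$ is a harmonic polynomial, then $\varphi_f=f$ on the bounded components of $\R^d\setminus K$. So $E_K(f)$ is unchanged when these components are added to $K$. It is also unchanged when a set of capacity zero is removed. Hence, if $U=\{|x|>R\}\setminus Z$ as above, then $R_\ell(K)=R_\ell(\overline{B_R})=R$.
\end{proof}

By the Poincar\'e--Faber--Szeg\H o inequality~\cite{PS}, $R_0(K)$ is at least the radius of the ball of volume $|K|$. Consequently the centred ball minimises every $P_\ell$ also among sets of given volume.

\section{Non-negative potentials}\label{spot}

Let $V\in L^\infty(\R^d)$ be non-negative, compactly supported and not almost everywhere zero. We replace~\eqref{defE} by
\[
E_V(f)=\min\Big\{\int_{\R^d}\big(|\nabla\varphi|^2+V(f-\varphi)^2\big)\,dx\ :\ \varphi\in\dot H^1(\R^d)\Big\},
\]
and define $R_\ell(V)$ as in~\eqref{defR}. Then $R_0(V)$ is the scattering length of $-\Delta+V$. When $V$ is radial, $R_\ell(V)$ is the scattering length of the $\ell$-th partial wave. No symmetry is assumed below.

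\begin{theo}\label{tpot}
For every such $V$ and every $\ell\ge1$ we have $R_\ell(V)>R_0(V)$.
\end{theo}

\begin{proof}
The minimiser satisfies $-\Delta\varphi_f=V(f-\varphi_f)$, and so $E_V(f)=\la-\Delta\varphi_f,f\ra$. By the maximum principle, $u=\varphi_1$ satisfies $0<u<1$ in all of $\R^d$. Define $t$, $\xi$, $\mu$ and $\eta$ as before. The functions $t$ and $\eta$ belong to $W^{2,p}_{\rm loc}(\R^d)$ for every $p<\infty$, so~\eqref{ident} holds almost everywhere. The equation for $t$ is now
\[
\Delta t=(d-2)|\nabla t|^2+Vg(t),\qquad g(t)=\frac{e^{(d-2)t}-1}{d-2}.
\]
Therefore
\be\label{identV}
|\nabla\xi|^2+V|\xi|^2=\dive X+\Q+V(b^2-ag)|\eta|^2.
\ee

We show that $b^2\ge ag$. Put $q=b^2/a>0$. By~\eqref{aode} and $a-bb'=\ell c'/2$,
\[
q'=1+(d-2)q+\frac{\ell c'}{4a^2}\big(2Nb^2-\ell c'\big)\ge1+(d-2)q,
\]
where we used $0<c'\le2b^2$. Integrating from $0$ gives $q\ge g$.

The proof of Lemma~\ref{lenergy} gives~\eqref{energy} with $|\nabla\xi|^2+V|\xi|^2$ as the integrand. Step I above uses only the behaviour at infinity and is unchanged. Integrating~\eqref{identV} we obtain
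\[
Nn\big(R_\ell(V)^N-R_0(V)^N\big)\ge\int_{\R^d}\Q\,dx\ge0.
\]
If equality held, then~\eqref{equal} would hold in all of $\R^d$. As in Step III, $\eta$ would be harmonic in $\R^d$ and equal to $Y$ near infinity, hence everywhere. Then~\eqref{modulus} would give $t=\log|x|+\text{const}$, which is impossible because $t>0$.
\end{proof}

\section{The Robin function}\label{srobin}

Let $\Omega\subset\R^d$ be a bounded domain, and write its Green function as $|x-y|^{2-d}-h_\Omega(x,y)$. The \emph{Robin function} and the \emph{harmonic radius} of $\Omega$ are
\[
\tau(x)=h_\Omega(x,x),\qquad r_\Omega(x)=\tau(x)^{-1/(d-2)};
\]
see~\cite{BF}. For the ball $B_R$ one has $\tau(x)=\big(R/(R^2-|x|^2)\big)^{d-2}$.

\begin{theo}\label{trobin}
For every $x_0\in\Omega$ and every $\ell\ge1$,
\be\label{robin1}
\Delta^\ell\tau(x_0)\ge4^\ell\Big(\frac d2\Big)_\ell(d-2)_\ell\ \tau(x_0)^{1+\frac{2\ell}{d-2}}.
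\ee
Moreover, for $0<s<\dist(x_0,\partial\Omega)$,
\be\label{robin2}
\frac1\sigma\int_{S^{d-1}}\tau(x_0+s\theta)\,d\theta\ge\Big(\frac{r_\Omega(x_0)}{r_\Omega(x_0)^2-s^2}\Big)^{d-2}.
\ee
Equality holds in~\eqref{robin1} for one $\ell$, or in~\eqref{robin2} for one $s$, if and only if $\Omega$ is a ball centred at $x_0$ less a relatively closed set of capacity zero.
\end{theo}

\begin{proof}
We may take $x_0=0$. Put $x^*=x/|x|^2$ and $K=\{0\}\cup\{x^*:x\notin\Omega\}$. This is a compact set with non-empty interior, and its complement $U$ is connected. The Kelvin transform gives
\[
\tau(x)=|x|^{2(2-d)}\,h_U(x^*,x^*).
\]
For $z\in U$ let $\Gamma_z(y)=|z-y|^{2-d}$. Then $h_U(z,\cdot)=\varphi_{\Gamma_z}$ in $U$, and by~\eqref{EL}
\[
h_U(z,z)=\frac{\la-\Delta\varphi_{\Gamma_z},\Gamma_z\ra}{(d-2)\sigma}=\frac{E_K(\Gamma_z)}{(d-2)\sigma}.
\]
For $|z|=1/s$ we insert the expansion
\[
\Gamma_z(y)=(d-2)\sigma\sum_{\ell\ge0}\frac1{N_\ell|z|^{N_\ell}}\sum_{i=1}^{n_\ell}Y_{\ell,i}(z)Y_{\ell,i}(y),
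\]
which converges with its derivatives for $y$ near $K$, uniformly in $z$. On averaging over $z$ the mixed terms disappear. Since $(d-2)n_\ell/N_\ell=(d-2)_\ell/\ell!$, we obtain
\be\label{series}
\frac1\sigma\int_{S^{d-1}}\tau(s\theta)\,d\theta=\sum_{\ell\ge0}\frac{(d-2)_\ell}{\ell!}\,R_\ell(K)^{N_\ell}\,s^{2\ell}.
\ee
In particular $R_0(K)=1/r_\Omega(0)$. By Pizzetti's formula, the coefficient of $s^{2\ell}$ on the left is $\Delta^\ell\tau(0)/\big(4^\ell\,\ell!\,(d/2)_\ell\big)$. Thus~\eqref{robin1} is Theorem~\ref{tmain} for the set $K$. Replacing each $R_\ell(K)$ by $R_0(K)$ in~\eqref{series} and summing the binomial series gives~\eqref{robin2}. The equality cases are those of Theorem~\ref{tmain}.
\end{proof}

\section{Conductors inside a sphere}\label{ssphere}

Let $K\subset B_\rho$ be compact with positive capacity. Let $\mathcal H_\rho$ be the Hilbert space of harmonic functions in $B_\rho$ with orthonormal basis
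\[
e_{\ell,i}=(N_\ell\,\rho^{N_\ell})^{-1/2}\,Y_{\ell,i},\qquad\ell\ge0,\quad1\le i\le n_\ell.
\]
The squared norm of $f\in\mathcal H_\rho$ is the Dirichlet energy of its decaying harmonic extension to $\R^d$. Define the operator $M_K$ on $\mathcal H_\rho$ by $\la f,M_Kf\ra=E_K(f)$.

For $K=\overline{B_s}$ this operator is diagonal, with eigenvalues $(s/\rho)^{N_\ell}$ of multiplicity $n_\ell$. Since $E_K$ increases with $K$, in general $M_K$ is non-negative, of trace class, and of norm less than $1$. It describes the passage of a field from the sphere $\partial B_\rho$ to $K$ and back. Determinants such as $\det(1-M_K)$ express the Casimir interaction of two bodies; see~\cite{KK}.

\begin{theo}\label{tsphere}
Let $\Phi:[0,1)\to[0,\infty)$ be convex and strictly increasing, with $\Phi(0)=0$, and let $R=R_0(K)$. Then
\[
\tr\Phi(M_K)\ge\sum_{\ell\ge0}n_\ell\,\Phi\big((R/\rho)^{N_\ell}\big).
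\]
In particular,
\[
\det(1-M_K)\le\prod_{\ell\ge0}\big(1-(R/\rho)^{N_\ell}\big)^{n_\ell}.
\]
Equality holds exactly for the sets which give equality in Theorem~\ref{tmain}.
\end{theo}

\begin{proof}
We apply Jensen's inequality first to the spectral measure of each $e_{\ell,i}$, and then to the average over $i$. By~\eqref{defR} this gives
\[
\tr\Phi(M_K)\ge\sum_{\ell,i}\Phi\big(E_K(e_{\ell,i})\big)\ge\sum_{\ell\ge0}n_\ell\,\Phi\big((R_\ell(K)/\rho)^{N_\ell}\big).
\]
The inequality now follows from Theorem~\ref{tmain}, and equality forces $R_\ell(K)=R$ for all $\ell$. Conversely, for the extremal sets $M_K=M_{\overline{B_R}}$, by Step V. The bound for the determinant is the case $\Phi(s)=-\log(1-s)$.
\end{proof}

\section{Further remarks and open questions}

We close with three questions which the argument above does not answer.

\bigskip

{\bf Problem 1. }Is $R_\ell(K)$ non-decreasing in $\ell$ for every compact set $K$? Theorem~\ref{tmain} compares each term of the sequence with the first one. Its proof uses that the capacitary potential is a scalar function with values in $(0,1)$, and we know of no substitute for this when the comparison starts at a higher order.

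\bigskip

{\bf Problem 2. }In the planar theorem of~\cite{BZ} one may subtract polynomials of lower degree from the external field before computing the energy. For $\ell=1$ this amounts to a change of origin, and is covered by Theorem~\ref{tmain}. For $\ell\ge2$ and $d\ge3$ it gives a quantity which is at most $P_\ell(K)$, and we do not know its infimum at given capacity.

\bigskip

{\bf Problem 3. }Inequality~\eqref{deficit} bounds the deficit $R_\ell^N-R_0^N$ from below by an integral of $\Q$. It would be useful to convert this into a sharp estimate for a suitable distance between $K$ and a centred ball.

\end{document}
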